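# Stable hexagonal patterns of finite contrast in passive semiconductor resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the field–carrier equations of a passive semiconductor resonator, at large detuning and weak carrier diffusion, have hexagonal steady states that are nonlinearly stable on the whole plane. For an absorptive medium a stability criterion valid at any amplitude is derived. Bright and dark hexagons satisfy it for every bistability parameter above the pattern threshold. The threshold for stable hexagons is determined for every ratio of dispersion to absorption.

---

Driven nonlinear resonators are a standard setting for optical pattern formation [1], and hexagons were predicted for both Kerr and absorptive media [2,3]. Taranenko, Ganne, Kuszelewicz and Weiss observed hexagons of both polarities in a passive semiconductor resonator, with the period expected for tilted waves [4]. Later experiments and simulations followed these patterns to higher intensity [5]. Their stability has been studied by expansions near the instability [2,3] and by numerical calculation [6,7]. The stability proofs known to us for periodic resonator patterns concern one space dimension [8]. In two dimensions there are computer-assisted existence proofs for the Swift–Hohenberg equation [9], and nonlinear stability theorems for parabolic systems that take spectral stability as a hypothesis [10].

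Here existence, spectral stability and nonlinear stability are proved together for the two-dimensional semiconductor model, at any carrier lifetime. In the absorptive case no expansion in the amplitude is made, and the contrast can be arbitrarily close to one. To our knowledge no such proof has been given for hexagons in an optical resonator.

We use the standard mean-field model [5,6],

$$
\partial_tE=F-E+i(\nabla^2+\theta)E-cME,\qquad
\partial_tM=\gamma\,[1-M-M|E|^2+d\nabla^2M]. \tag{1}
$$

Here $F$ is the uniform holding field, $1-M$ the carrier density, and $c=C(1-i\alpha)$ with $C>0$. The medium is absorptive for $\alpha=0$, and dispersive and defocusing for $\alpha\gg1$. The rate $\gamma>0$ is arbitrary and fixed.

For a pattern of wavenumber $k$ put $\varepsilon=k^{-2}$, $\sigma=\theta-k^2$ and $D=dk^2$, and measure lengths in units of $1/k$. Then $\nabla^2+\theta$ becomes $(\nabla^2+1)/\varepsilon+\sigma$, and $d$ becomes $D$. We keep $\sigma$ bounded as $\theta\to\infty$, which is the tilted-wave scaling of [3,4].

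Let $g_j$, $j=0,\dots,5$, be the unit vectors at angles $\pi j/3$, and let $P$ project onto the six waves $e^{ig_j\cdot x}$. With $\langle\cdot\rangle$ the cell average, define

$$
\phi_m=\sum_j e^{i\pi mj/3}e^{ig_j\cdot x},\qquad \phi=\phi_0\in[-3,6],\qquad
\langle u\rangle_m=\tfrac16\langle u|\phi_m|^2\rangle .
$$

For $u=u(\phi)$ the matrix $PuP$ is circulant. Its eigenvectors are the $\phi_m$, with eigenvalues $\langle u\rangle_m=\langle u\rangle_{-m}$. The modes $m=\pm1$ are the translations. Since $|\phi_1|=|\nabla\phi|$ and $\nabla^2\phi=-\phi$,

$$
\langle u'(\phi)\rangle_1=\tfrac16\langle\phi\,u(\phi)\rangle . \tag{2}
$$

Consider a profile $B+A\phi$, $A\ne0$, at given $(C,\alpha,\sigma)$. We say that it *continues* if, for all small $\varepsilon>0$ and $D\ge0$ and all nearby $(C,\alpha,\sigma,B)$, Eq. (1) has for a suitable $F$ a hexagonal steady state $U$ with mean field $B$, whose field tends uniformly to the profile in the limit. We call $U$ *stable* if every initial perturbation of sufficiently small norm $\delta_0$ in $L^1\cap H^2(\mathbb R^2)$ gives a global solution $u=(E,M)$ with

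$$
\|u-U\|_{H^2}\lesssim\delta_0(1+t)^{-1/2},\qquad \|u-U\|_\infty\lesssim\delta_0(1+t)^{-1}. \tag{3}
$$

No symmetry or periodicity is required of the perturbation. The results are as follows.

**(I)** *Let $\alpha=\sigma=0$, let $b$ and $a\neq0$ be real, and put*

$$
\kappa_m=1-C\langle h(b+a\phi)\rangle_m,\qquad h(s)=\frac{s^2-1}{(s^2+1)^2}.
$$

*If $\kappa_1=0$ and $\kappa_0\ne0$, the profile $b+a\phi$ continues. The resulting hexagons are stable if $\kappa_0,\kappa_2,\kappa_3$ are positive, and linearly unstable if one of them is negative.*

**(II)** *For every $C>8$ the stability conditions of (I) hold for bright hexagons ($a>0$) on an interval of $b$ below $b_-$, and for dark hexagons ($a<0$) on an interval above $b_+$. Here*

$$b_\pm^2=C/2-1\pm\sqrt{C^2/4-2C}$$

*are the limits of the modulational instability. Both patterns coexist with a linearly stable plane wave. As $C\to\infty$, stable dark hexagons occur with $\min|E|/\max|E|\to0$ and*

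$$
b^2\sim\frac{3\sqrt3}{2\pi}\,C\ln C,\qquad\text{whereas } b_+^2\sim C. \tag{4}
$$

**(III)** *For any real $\alpha$ put $\beta=\sqrt{1+\alpha^2}$ and $C_*=4(1+\beta)/\beta^2$. For all $C$ in an interval $(C_*,C_*+\delta)$, bright and dark profiles continue to stable hexagons. For $C<C_*$ and $d=0$, every bounded steady state is uniform, whatever $\theta$ and $F$.*

We begin with the construction of the steady states. Work with continuous periodic functions of hexagonal symmetry, and write $E=B+A\phi+w$ with $w$ orthogonal to $1$ and $\phi$. The carrier equation gives $M=(1+|E|^2-D\nabla^2)^{-1}1>0$. By the maximum principle the inverse has norm at most one. Hence $M$ and its derivatives with respect to $E$ are locally bounded uniformly in $D$, and $M\to1/(1+|E|^2)$ as $D\to0$.

The equation for $w$ is

$$w=-i\varepsilon(\nabla^2+1)^{-1}[(1+cM-i\sigma)E]^\perp .$$

It is a contraction, and its solution is $O(\varepsilon)$ together with its derivatives in $A$ and $B$. The mean of the field equation determines $F$, with $|F|=|B|\theta+O(1)$.

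Identify $\mathbb C$ with $\mathbb R^2$, write $J$ for multiplication by $i$, and let $f'$ be the real Jacobian of $f(E)=E+cE/(1+|E|^2)$. By (2), the remaining equation for $A$ converges in $C^1$ to

$$
[\langle f'(B+A\phi)\rangle_1-\sigma J]A=0. \tag{5}
$$

Its derivative in $A$ is $\langle f'\rangle_0-\sigma J$. A solution of (5) therefore continues whenever this matrix is invertible. The steady states are smooth by elliptic regularity.

Stability will be decided by a $12\times12$ matrix built from the profile $E=B+A\phi$:

$$
T(\lambda,S)=\lambda-JS+P\big[1+cM-\sigma J-2ZM^2(cE)\otimes E\big]P,\qquad Z=\frac{\gamma}{\gamma+\lambda M}. \tag{6}
$$

Here $M=1/(1+|E|^2)$, $c$ acts as a real $2\times2$ matrix, and $S=\mathrm{diag}(s_j)$ contains real detunings of the six waves. At $\lambda=0$ the bracket is $f'-\sigma J$. Write $S(p)$ for $s_j=-2g_j\cdot p$. With $\eta$ denoting positive constants, the two conditions we need are:

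**(a)** For $\mathrm{Re}\,\lambda\ge0$ and $p\in\mathbb R^2$, $T(\lambda,S(p))$ is invertible unless $\lambda=0$ and $p=0$. The compressions of $T(\lambda,S)$ to one or two waves are invertible for $\mathrm{Re}\,\lambda\ge0$ and all real $s_j$.

**(b)** The zero of $\det T(\lambda,0)$ at $\lambda=0$ has order exactly two. For small $p$, the two zeros issuing from it obey $\mathrm{Re}\,\lambda\le-\eta|p|^2$.

We show that *a solution of (5) satisfying (a) and (b) continues to stable hexagons*. The translations account for the double zero, so the block $m=0$ is invertible and the profile continues.

First, property (b) survives approximation. Let $T_n(\lambda,p)$ be matrices analytic in a fixed neighbourhood of the origin, which respect the reflection $(x,p)\to(-x,-p)$ and have two independent odd null vectors at the origin. Suppose their determinants, up to constant factors, converge uniformly to a function satisfying (b).

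By Hurwitz's theorem there are exactly two zeros in a fixed disc for large $n$ and small $p$. Reduction to the null space gives a $2\times2$ matrix that is even in $p$, vanishes at the origin, and has an invertible $\lambda$-derivative there. The zeros are therefore $O(|p|^2)$, also for complex $p$. Their sum and product are analytic in $p$, vanish to orders two and four, and converge uniformly. By the Schwarz lemma they still converge uniformly after division by $|p|^2$ and $|p|^4$. Thus (b) holds for $T_n$, with constant and neighbourhood independent of $n$.

Now let $L_q$ be the linearization of (1) at $U$ for a Bloch vector $q$ in the closed Brillouin zone. For $\mathrm{Re}\,\lambda\ge-\frac12\min(1,\gamma)$, the carrier operator $\lambda+\gamma[1+|E|^2-D(\nabla+iq)^2]$ has an inverse of norm $O(1/(1+|\lambda|))$. This inverse converges strongly to a multiplication operator as $D\to0$. Eliminating the carriers leaves

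$$\lambda-JS_q+1+cM-\sigma J+O\big(1/(1+|\lambda|)\big),$$

where $S_q$ multiplies the lattice wave $g$ by $(1-|g+q|^2)/\varepsilon$. For large $|\lambda|$ the Hermitian part is at least $1/4$, so the resolvent of $L_q$ is uniformly bounded there. The remaining spectrum in this half-plane consists of isolated eigenvalues of finite multiplicity.

Take parameters tending to their limits, eigenvalues with $\mathrm{Re}\,\lambda\ge0$, and normalized field components $v$. Since $S_qv$ is bounded, a subsequence converges in $L^2$ to a unit vector supported on waves whose detunings stay bounded. We may assume that those detunings converge. The limit is then a null vector of the corresponding compression of (6). There are three cases.

1. If $q$ has a nonzero limit, at most one wave survives. Indeed, two lattice points on a unit circle are at distance $1$, $\sqrt3$ or $2$, and in each case the centre is a lattice point.
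2. If $q\to0$ and $|q|/\varepsilon\to\infty$, only the $g_j$ perpendicular to the limiting direction of $q$ survive, so there are at most two.
3. If $q/\varepsilon\to p$, the limit is a null vector of $T(\lambda,S(p))$.

Condition (a) leaves only $\lambda\to0$, $q/\varepsilon\to0$. For bounded $\lambda$ and $p=q/\varepsilon$, the waves outside $P$ have detunings of size at least $1/(2\varepsilon)$. Eliminating them gives analytic matrices converging locally uniformly to $T(\lambda,S(p))$. The zeros of their determinants are the eigenvalues of $L_q$, with algebraic multiplicity, and $\nabla U$ supplies two odd null vectors. The persistence of (b) applies.

Consequently the only spectrum with $\mathrm{Re}\,\lambda\ge0$ is the double translation eigenvalue at $q=0$. The two eigenvalues issuing from it obey $\mathrm{Re}\,\lambda\le-\eta|q|^2$.

To obtain (3) we use the phase-modulation method [8,10,11], with all parameters now fixed. Shifting the pattern rather than the solution avoids any loss of derivatives.

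Near $q=0$ write the rank-two spectral projection as $\Phi_q\Psi_q$, where $\Phi_q$ is the projection of the basis $\nabla U$. The matrix $\Lambda(q)=\Psi_qL_q\Phi_q$ is even in $q$ and vanishes at $0$. Thus $\Lambda/|q|^2$ is bounded with spectrum in $\mathrm{Re}\,\lambda\le-\eta$, and $\|e^{t\Lambda}\|\lesssim e^{-\eta|q|^2t/2}$.

A Hilbert-space semigroup whose resolvent is bounded on $\mathrm{Re}\,\lambda\ge0$ decays exponentially, with constants depending only on that bound and its a priori growth bound [12]. Hence, for a smooth even cutoff $\chi_0$ equal to one near $q=0$,

$$
e^{tL_q}=\chi_0(q)\Phi_qe^{t\Lambda(q)}\Psi_q+O(e^{-\eta t}) \tag{7}
$$

uniformly in $q$, in $L^2$ and in the graph norm. For $D>0$ the graph norm is that of $H^2$. For $D=0$ it controls the field in $H^2$, and integrating the damped carrier equation gives the same bound for the carriers.

For a perturbation $v$ with Bloch transform $\check v$, define the displacement $\psi=\mathcal Tv$ by $\hat\psi=\chi_0\Psi_q\check v$. Put $w=v-\psi\cdot\nabla U$ and $[v]=\|\nabla\psi\|_2+\|w\|_{H^2}$. The map $\mathcal T$ takes $L^2$ into every $H^s$, and $|\hat\psi|\lesssim\|v\|_1$. Also $\Phi_q-\Phi_0=O(|q|)$. Integrating (7) over $q$ therefore gives, for the linear evolution,

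$$
(1+t)^{1/2}\|v\|_{H^2}+(1+t)\big([v]+\|v\|_\infty\big)\lesssim\|v(0)\|_{L^1\cap H^2}. \tag{8}
$$

For the nonlinear problem write $u=U(x+\psi)+w$. The map $v\mapsto u-U$ is a near-identity change of variables in $L^2$, $H^2$ and $L^1\cap H^2$. The second derivatives in (1) have constant coefficients, so substitution gives $v_t=Lv+\mathcal N$ with no derivative of $w$ in $\mathcal N$. Every term of $\mathcal N$ contains one factor from $(\psi,\nabla\psi,w)$ and another from $(\nabla\psi,\nabla^2\psi,\psi_t,w)$.

Moreover $\psi_t=\Lambda(-i\nabla)\psi+\mathcal T\mathcal N$. For small $v$ it follows that

$$\|\mathcal N\|_{L^1\cap H^2}\lesssim\|v\|_{H^2}[v].$$

Let $\Theta(t)$ be the supremum of the left side of (8) up to time $t$. Then $\|\mathcal N\|\lesssim\Theta^2(1+t)^{-3/2}$. Convolution with $(1+t)^{-3/2}$ preserves both rates in (8), so Duhamel's formula gives $\Theta\lesssim\delta_0+\Theta^2$. Local well-posedness in $H^2$ and continuity of $\Theta$ now yield (3).

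We turn to the absorptive medium and prove (I). For $E=b+a\phi$, Eq. (5) is $\kappa_1=0$. In real and imaginary components,

$$
T=\begin{pmatrix}\lambda+PK_\lambda P&S\\-S&\lambda+PK_\perp P\end{pmatrix},\qquad
\begin{aligned}K_\lambda&=1-Ch(E)+2CM^2E^2(1-Z),\\ K_\perp&=1+CM.\end{aligned}
$$

The detunings drop out of the Hermitian part, which is why no sideband instability can arise. Suppose $\kappa_0,\kappa_2,\kappa_3>0$. Then $PK_0P\ge0$, and its null vectors have components $g_j\cdot n$ with $n\in\mathbb C^2$. Also $\mathrm{Re}(1-Z)>0$ when $\mathrm{Re}\,\lambda\ge0$ and $\lambda\ne0$.

Taking the real part of the quadratic form, a null vector $(v_1,v_2)$ of $T$ or of a compression must have $v_2=0$, $\lambda=0$ and $v_1=(g_j\cdot n)_j$. Such a vector occupies at least four waves. It also satisfies $|S(p)v_1|\ge\eta|p||v_1|$, because $g_j\cdot p$ and $g_j\cdot n$ each vanish on at most one opposite pair. This proves (a).

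Eliminating $v_2$ and reducing to the translation modes, with projector $\Pi$, gives

$$(1+\langle\partial_\lambda K_\lambda|_{\lambda=0}\rangle_1)\lambda+\Pi S(PK_\perp P)^{-1}S\Pi+O\big((|\lambda|+|p|^2)^2\big).$$

The coefficient of $\lambda$ is positive and the second term is at least $\eta|p|^2$. This proves (b).

If instead some $\kappa_m<0$, then $\lambda+\langle K_\lambda\rangle_m$ has a positive zero. By Hurwitz's theorem $L_0$ has an unstable eigenvalue nearby. This completes (I).

The criterion can be evaluated in closed form. Let $\rho$ and $\rho_m$ be the probability densities of $\phi$ under $\langle\cdot\rangle$ and $\langle\cdot\rangle_m$, and write $R=\rho_1$. Equation (2) and the first two entries of the circulant matrix give

$$
\begin{gathered}
\rho_0=\phi^2\rho/6,\qquad R'=-\phi\rho/6,\\
\rho_0+2R+2\rho_2+\rho_3=6\rho,\qquad \rho_0+R-\rho_2-\rho_3=\phi\rho .
\end{gathered}\tag{9}
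$$

Thus $R$ is positive on $(-3,6)$ and vanishes at the ends.

Since $h(s)=\mathrm{Re}\,(s+i)^{-2}$, we have $\kappa_m=1-Ca^{-2}\mathrm{Re}\,G_m(\zeta)$ with $\zeta=-(b+i)/a$ and $G_m=\langle(\zeta-\phi)^{-2}\rangle_m$. The triangular-lattice Green function $G=\langle(\zeta-\phi)^{-1}\rangle$ is given by a complete elliptic integral [13], and (9) yields

$$
\begin{gathered}
G_1=(\zeta G-1)/6,\qquad G_0=-(\zeta G_1)',\\
G_2=-6(G+G_1)'-2G_0-3G_1,\qquad G_3=G_0+G_1-G_2+6G_1'.
\end{gathered}
$$

For (II) we need sign information at large amplitude. The variable $z=\phi+3$ is the squared length of a three-step uniform planar random walk. Its moments satisfy [14]

$$(n+1)^2\langle z^{n+1}\rangle=(10n^2+10n+3)\langle z^n\rangle-9n^2\langle z^{n-1}\rangle .$$

With $Q=(\phi+3)(\phi+2)(6-\phi)$, this says that $\langle(Qu')'-\phi u\rangle=0$ for all polynomials $u$. By (2) and polynomial approximation,

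$$(Q\rho)'=Q'\rho-6R \tag{10}$$

as distributions on the line. In particular $Q\rho$ is absolutely continuous and vanishes at the ends. Differentiation, using (9) and (10), shows that $\rho_m-R=W_m'$, where

$$
W_0=-\phi R,\qquad W_2=\tfrac32R\Big(y-\frac{5\phi+6}{3}\Big),\qquad W_3=\tfrac32R(\phi+6-y),\qquad y=\frac{Q\rho}{6R}.
$$

Writing $h_\phi=a\,h'(b+a\phi)$ and integrating by parts,

$$\kappa_m-\kappa_1=C\int_{-3}^6W_mh_\phi\,d\phi. \tag{11}$$

We claim that *$W_2$ and $W_3$ are positive on $(-3,6)$, and $W_2/(\phi R)$ and $W_3/(\phi R)$ are strictly decreasing on $(0,6)$*.

For a comparison function $\ell$ put $\mathcal R[\ell]=Q'\ell+\phi\ell^2-Q(1+\ell')$ and $V=6R(y-\ell)$. Equations (9) and (10) give

$$\ell V'-(1+\ell')V=\rho\,\mathcal R[\ell],\qquad V(-3)=V(6)=0 .$$

Integrate from $6$ as long as $\ell>0$, or from $-3$ as long as $\ell<0$. If $\mathcal R[\ell]$ has one sign there, $y-\ell$ has the opposite sign. Direct calculation gives

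$$
\mathcal R\big[\tfrac13(5\phi+6)\big]=-\tfrac49(\phi+3)(36-\phi^2),
$$

$$
\mathcal R\big[\tfrac43(\phi+3)+e\big]=\tfrac19(\phi+3)(6-\phi)^2+\big(24+10\phi-\tfrac13\phi^2+\phi e\big)e-Qe'. \tag{12}
$$

The first formula, and the second with $e=0$, yield

$$\tfrac13(5\phi+6)<y<\tfrac43(\phi+3)<\phi+6 .$$

At the zero $\phi=-6/5$ of the lower bound, strictness follows from $Q\rho'=-6R<0$, which gives $\rho>0$. This proves positivity.

On $(0,6)$, expression (12) is negative for $e=-(6-\phi)^2/36$, since $Qe'$ exceeds the first term and the second term is negative. The actual difference $e=y-\frac43(\phi+3)$ therefore lies between $-(6-\phi)^2/36$ and $0$. Since $\mathcal R[y]=0$, Eq. (12) then gives

$$\phi|e'|\le\frac5{18}\,\frac{\phi(6-\phi)}{\phi+2}\le\frac59 .$$

Hence $|y-\phi y'-4|\le14/9$, so $2<y-\phi y'<6$. These two inequalities are exactly the two monotonicity statements, and the claim is proved.

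The claim determines the stability next to a fold of the branch. Let $\Gamma(b,a)=\langle h(b+a\phi)\rangle_1$, so that the branch is $\Gamma=1/C$. On it, (11) gives $\kappa_0=-Ca\,\partial_a\Gamma$. Consider a point of the branch with

$$
\partial_a\Gamma=0,\qquad b+a\phi\ge0\ \text{ on }[-3,6],\qquad \phi_*:=(\sqrt3-b)/a>0 . \tag{13}
$$

For $s>0$, $h'(s)$ has the sign of $\sqrt3-s$. Thus $h_\phi$ has the sign of $\phi_*-\phi$, while $\int\phi Rh_\phi\,d\phi=0$.

Let $W$ be $W_2$, $W_3$ or $R$. If $\phi_*<6$, subtract from $W$ the multiple of $\phi R$ that agrees with it at $\phi_*$. By the claim, the difference has the same sign as $h_\phi$, so $\int Wh_\phi\,d\phi>0$. For $\phi_*\ge6$ this inequality is immediate. Therefore

$$\kappa_2>0,\qquad\kappa_3>0,\qquad a\,\partial_b\Gamma>0 .$$

The branch is locally an analytic graph $b(a)$. It is not constant, because $\Gamma$ is analytic in $a$ and tends to zero as $|a|\to\infty$. If $b(a)$ has an extremum at the point, then $\kappa_0=Ca\,\partial_b\Gamma\,b'(a)$ is positive on one side of it. *That side of the fold satisfies the stability conditions of (I).* It remains to find such folds for every $C>8$. Note that $h(b_\pm)=1/C$ and $b_-<\sqrt3<b_+$.

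For bright hexagons, minimize $b$ over the set $0\le a\le b/3$, $\Gamma\ge1/C$. Since $\partial_a\Gamma(b_-,0)=h'(b_-)>0$, the minimizer has $b<b_-$, and hence $a>0$. If it is interior to the wedge, it is a fold satisfying (13).

To exclude the edge $a=b/3$, use the moments $\langle\phi^n\rangle=0,6,12,90$ for $n=1,\dots,4$. Two steps of the Jacobi continued fraction for $G$ give

$$
\frac1{G_1}=\zeta^2-2\zeta-6-5\int\frac{\zeta}{\zeta-s}\,d\mathfrak m(s),
$$

where $\mathfrak m$ is a probability measure on $[-3,6]$. On the edge, $\zeta=-3-iX$ with $X=3/b$. The integrand has positive real part, and its imaginary part is $Xs/((s+3)^2+X^2)\le X/12$. Hence $\mathrm{Re}(1/G_1)<9-X^2$ and $\mathrm{Im}(1/G_1)>7X$. For $b\le\sqrt3$ this gives

$$
\Gamma=X^2\,\mathrm{Re}\,G_1\le\max\Big(0,\frac{9(b^2-1)}{49b^2}\Big)\le\max(0,h(b)).
$$

The last step uses $9(1+b^2)^2\le49b^2$ for $1\le b^2\le3$. Thus $\Gamma<1/C$ on the edge for $b<b_-$, and the minimizer is interior.

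For dark hexagons, maximize $b$ over $-b/6\le a\le0$, $\Gamma\ge1/C$. This set is compact, because $\Gamma\to0$ uniformly in the wedge as $b\to\infty$. Since $h'(b_+)<0$, the maximizer has $b>b_+$ and $a<0$.

The edge $a=-b/6$ is excluded if $\partial_a\Gamma=\int\phi R\,h'(E)\,d\phi$ is positive there. The part $\phi<0$ of the integral is positive, since $E>\sqrt3$ there. For the rest put $r(s)=s/(1+s^2)$, so that $h=-r'$. The function $u=r(E)-E\,r(b)/b$ is positive on $(0,6)$ and vanishes at both ends, as does $\phi R$. Two integrations by parts give

$$
a^2\int_0^6\phi R\,h'(E)\,d\phi=-\int_0^6(\phi R)''u\,d\phi=\int_0^6\frac{\phi\rho}{6}\Big(3-\frac\phi y\Big)u\,d\phi>0,
$$

because $y>\phi/3$. So the maximizer is also a fold satisfying (13).

To locate it for large $C$, use (2) to write $\Gamma=\langle\phi\,r(E)\rangle/(6|a|)$. The expansion $\phi\simeq6-\frac32|x|^2$ and the cell area $8\pi^2/\sqrt3$ give $\rho(6)=\sqrt3/(12\pi)$.

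If $|a|\le(1-\delta)b/6$, then $\Gamma\le(\delta b)^{-2}$. If $|a|\ge b/12$, the bound $r(E)\le\min\{1,[|a|(6-\phi)]^{-1}\}$ gives $\Gamma\le(\rho(6)+o(1))a^{-2}\ln b$, with asymptotic equality at $|a|=b/6$. Hence

$$\max_a\Gamma\sim\frac{3\sqrt3}{\pi}\,\frac{\ln b}{b^2},$$

and the maximizers have $6|a|/b\to1$. At the fold this maximum equals $1/C$, which gives (4) and the contrast statement.

For the plane wave, and for (III), we return to general $\alpha$. Put $I=|E|^2$, $M=1/(1+I)$ and $\chi=\frac12\arg c\in(-\frac\pi4,\frac\pi4)$. From $f'(E)v=(1+cM^2)v-cM^2E^2\bar v$ one finds

$$
\begin{gathered}
f'(E)=\mu+\nu\,n_E\otimes n_E+\omega J,\qquad n_E=ie^{i\chi}E/|E|,\\
\mu=1+CM^2(1-\beta I),\qquad \nu=2C\beta IM^2,\qquad\omega=-C\alpha M^2 .
\end{gathered}\tag{14}
$$

The numerical radius of $(cE)\otimes E$ is $CI(1+\beta)/2$. The Hermitian part of the bracket in (6) is therefore pointwise at least

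$$\mu+C(1+\beta)IM^2(1-|Z|). \tag{15}$$

For a plane wave, diffusion only reduces $|Z|\le1$, so $\mu>0$ implies linear stability at all wavenumbers. At the holding fields of (II) the plane wave has $|E|=b+O(\varepsilon)$, and $\mu\to1-Ch(b)>0$. This completes (II).

We now prove (III). The function $\mu$ has the nondegenerate minimum $1-C/C_*$ at $|E|=b_*=\sqrt{1+2/\beta}$.

Let $C<C_*$ and $d=0$. The difference $v$ of two bounded steady fields obeys $i(\nabla^2+\theta)v=f(E_1)-f(E_2)$. Multiply by $\bar v\,e^{-\delta|x|}$ and integrate. In the weighted $L^2$ norm, the imaginary part gives $\|\nabla v\|\lesssim\|v\|$ uniformly for small $\delta$. The real part gives $(1-C/C_*)\|v\|^2\le\delta\|v\|\|\nabla v\|$. Thus $v=0$, so a steady state equals all its translates and is uniform.

Above $C_*$ take, for small real $a$ and a constant $\tau$ to be chosen,

$$E=b_*+a(1-\tau)\cos\chi+a(\phi-1)e^{i\chi}.$$

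Up to $O(a^2)$, the modulus is $b_*+a(\phi-\tau)\cos\chi$ and the phase is $\vartheta=a(\phi-1)\sin\chi/b_*$. The profile is bright for $a>0$ and dark for $a<0$.

Use the basis $e=e^{i\chi}$, $n=ie^{i\chi}$. The $n$-component of (5) fixes $\sigma$. The $e$-component, $\langle\mu+\nu\sin^2\vartheta\rangle_1=0$, fixes $C$. Let $\nu_*$ be the threshold value of $\nu$ and put $\xi=\nu_*\sin\chi/b_*$. Then

$$\mu+\nu\sin^2\vartheta=1-C/C_*+a^2[c_1(\phi-\tau)^2+c_2(\phi-1)^2]+O(a^3),$$

where $c_1>0$ and $c_2=\xi^2/\nu_*$ do not depend on $\tau$. So for either sign of $a$, $C$ covers an interval $(C_*,C_*+\delta)$.

Put $Y=P(\phi-1)P$. Write $\omega-\sigma=a\omega_1(\phi-1)+O(a^2)$ and $\tilde S=S-a\omega_1Y$. For small $\lambda$, the blocks of (6) are

$$
\begin{aligned}
T_{ee}&=N\lambda+a^2(H+c_2Y^2)+o(a^2+|\lambda|),& T_{en}&=\tilde S-a\xi Y+O(a^2+|\lambda|),\\
T_{nn}&=\nu_*+O(|a|+|\lambda|),& T_{ne}&=-\tilde S-a\xi Y+O(a^2+|\lambda|).
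\end{aligned}
$$

Here $H$ is circulant, the errors are independent of $S$, and $N=1+2C\beta IM^3\cos^2\chi/\gamma>0$ is evaluated at threshold.

For $m=0,1,2,3$ one has $\langle\phi\rangle_m=2,1,-1,-2$ and $\langle\phi^2\rangle_m=15,5,3,5$. With the choice $\tau=1+c_2/c_1$, the eigenvalues of $H$ are

$$8c_1+5c_2,\qquad0,\qquad2c_1+2c_2,\qquad6c_1+3c_2 .$$

Thus $H\ge0$ for every $\alpha$. Its null space consists of the translations, on which $Y$ vanishes. Eliminating the $n$-component leaves

$$
N\lambda+a^2H+\nu_*^{-1}\tilde S^2+\nu_*^{-1}a\xi\,(SY-YS). \tag{16}
$$

The last term is anti-Hermitian. On a unit vector $v$, the error in the quadratic form is $o(|\lambda|+a^2+|Sv|^2)$. For a compression to fewer waves, $H$ gains a nonnegative term, since the square of the compressed $Y$ is at most the compressed $Y^2$.

Suppose (a) fails along a sequence $a\to0$. Since $\mu\ge-o(1)$, the bound (15) forces $\lambda\to0$. Let $v$ be the normalized $e$-component of the null vector. The real and imaginary parts of the form of (16) give $|Sv|=O(|a|)$ and $\lambda=O(a^2)$. The real part then gives $v^\dagger Hv\to0$, $\tilde Sv=o(|a|)$ and $\mathrm{Re}\,\lambda=o(a^2)$.

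So $v$ approaches the translations, which is impossible on one or two waves. On six waves, $Yv\to0$ implies $S(p)v=o(|a|)$, hence $p=o(|a|)$. The imaginary part now gives $\lambda=o(a^2)$.

In this remaining region set $\lambda=a^2\lambda'$ and $p=ap'$. After division by $a^2$, the reduced matrix converges locally uniformly to (16) with $a=1$. At $p'=0$ its determinant has a zero of order exactly two at $\lambda'=0$. Splitting vectors into translations and their complement shows that, for small $p'$,

$$H+\nu_*^{-1}(S(p')-\omega_1Y)^2\ge\eta|p'|^2 .$$

The limit therefore satisfies (b). By the persistence proved above, (b) holds for small $a$ in a fixed neighbourhood of $(\lambda',p')=0$. This also rules out the supposed failure of (a), and (III) follows.

In summary, the passive semiconductor model has stable bright and dark hexagons with the tilted-wave period seen in [4]. They appear at the threshold $C_*$ for every ratio of dispersion to absorption. In absorptive media they exist for all larger $C$, at finite contrast and in coexistence with a stable plane wave. The proofs give no numerical bound for the required detuning or diffusion length, so they do not fit the particular sample of [4]. Strongly dispersive media far above $C_*$, and the independent switching of single spots, are not covered.

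Acknowledgements

The tilted-wave mechanism and the linear instability of the absorptive resonator are taken from Firth and Scroggie [3]. The moment recurrence behind (10) is quoted from [14]. The step from spectral to nonlinear stability adapts ideas of [8,10,11].

[1] L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987).

[2] W. J. Firth, A. J. Scroggie, G. S. McDonald and L. A. Lugiato, Phys. Rev. A **46**, R3609 (1992).

[3] W. J. Firth and A. J. Scroggie, Europhys. Lett. **26**, 521 (1994).

[4] V. B. Taranenko, I. Ganne, R. J. Kuszelewicz and C. O. Weiss, Phys. Rev. A **61**, 063818 (2000).

[5] V. B. Taranenko, C. O. Weiss and B. Schäpers, Phys. Rev. A **65**, 013812 (2002); V. B. Taranenko and C. O. Weiss, arXiv:nlin/0206029.

[6] D. Michaelis, U. Peschel and F. Lederer, Phys. Rev. A **56**, R3366 (1997); L. Spinelli, G. Tissoni, M. Brambilla, F. Prati and L. A. Lugiato, Phys. Rev. A **58**, 2542 (1998).

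[7] G. K. Harkness, W. J. Firth, G.-L. Oppo and J. M. McSloy, Phys. Rev. E **66**, 046605 (2002); T. Maggipinto, M. Brambilla and W. J. Firth, IEEE J. Quantum Electron. **39**, 206 (2003); D. Gomila and P. Colet, arXiv:cond-mat/0207127.

[8] L. Delcey and M. Haragus, Phil. Trans. R. Soc. A **376**, 20170188 (2018); M. Haragus, M. A. Johnson, W. R. Perkins and B. de Rijk, arXiv:2106.01910; L. Bengel and B. de Rijk, arXiv:2502.03189 and arXiv:2608.14077.

[9] D. Blanco, arXiv:2602.12491.

[10] B. Melinand and L. M. Rodrigues, arXiv:2408.14869; L. M. Rodrigues and A. Wheeler, arXiv:2508.04023.

[11] G. Schneider, Commun. Math. Phys. **178**, 679 (1996); K. Zumbrun, "Forward-modulated damping estimates and nonlocalized stability of periodic Lugiato–Lefever waves," Ann. Inst. H. Poincaré C (2024).

[12] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984); B. Helffer and J. Sjöstrand, arXiv:1001.4171.

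[13] T. Horiguchi, J. Math. Phys. **13**, 1411 (1972).

[14] J. M. Borwein, A. Straub, J. Wan and W. Zudilin, Canad. J. Math. **64**, 961 (2012), arXiv:1103.2995, Sec. 2.
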